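\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Lyapunov exponents at the boundary of chaos]{Lyapunov exponents of H\'enon maps at the boundary of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E20, 37E30, 37D25}
\keywords{Lyapunov exponents, H\'enon maps, renormalization, universality}

\begin{document}

\begin{abstract}
We prove that for every strongly dissipative H\'enon-like diffeomorphism $F$ that is infinitely renormalizable of period-doubling type, the Lyapunov exponents exist at Lebesgue almost every point of the basin of the Cantor attractor. They equal $0$ and $\log b_F$, where $b_F$ is the average Jacobian. This applies to the H\'enon maps with small positive Jacobian on the boundary of chaos. Moreover, at almost every point the upper and lower limits of $\log\|DF^t\|/\log t$ are two explicit constants, which depend neither on the point nor on the map. The main step is to show that almost every orbit approaches the tip of the attractor slowly.
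\end{abstract}

\maketitle

\section{Introduction}

Oseledets' theorem provides Lyapunov exponents at almost every point for an invariant measure. For a dissipative map it says nothing about an initial point chosen according to area. Such a point may indeed have no exponents: there are surface diffeomorphisms for which this happens on a set of positive area \cite{OY,KLNS1,KLNS2}. In dimension one, building on work of Keller \cite{Ke}, Arima \cite{Ar} showed that the exponent of an $S$-unimodal map with a non-flat critical point exists almost everywhere, also when the map is infinitely renormalizable. For the H\'enon family
\[
(x,y)\longmapsto(c-x^2-by,\,x),
\]
the available results rely on sinks or on SRB measures, as at the Benedicks--Carleson parameters \cite{BV}. The general theorems of \cite{Bu,BCS} concern points with positive upper exponent. At the accumulation of the period-doubling cascade there is no sink and no SRB measure, and to our knowledge the problem has been open there. We solve it for small Jacobian, and we find the exact growth rates of the derivative along typical orbits.

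We work with the class of de Carvalho, Lyubich and Martens \cite{CLM}. A \emph{H\'enon-like map} has the form
\[
F(x,y)=(f(x)-\eps(x,y),\,x),
\]
where $f$ is a unimodal map with a non-degenerate critical point, and $f$ and $\eps$ are holomorphic on fixed complex domains. We call $F$ a \emph{Feigenbaum--H\'enon map} if it is infinitely renormalizable of period-doubling type, $\eps$ is small enough for the theory of \cite{CLM,LM1} to apply, and $\partial_y\eps$ does not vanish. In the H\'enon family with small $b>0$, these maps form the curve that bounds the region of zero entropy \cite{GST,CLM,LM1}.

Such a map has an invariant Cantor set $\cO_F$, on which it is conjugate to the dyadic adding machine. This set contains a distinguished point, the \emph{tip}, which plays the role of the critical value. Let $\nu_F$ be the unique invariant probability measure on $\cO_F$, and put
\[
b_F:=\exp\int\log|\det DF|\,d\nu_F\in(0,1),\qquad
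\cB_F:=\{z:\omega(z)=\cO_F\}.
\]
Every non-escaping point belongs to $\cB_F$ or to the stable manifold of one of countably many saddles \cite{GST}, \cite[Theorem 4.1]{LM1}. Hence $\cB_F$ has full area in the non-escaping region.

\begin{thm}\label{thm exponents}
Let $F$ be a Feigenbaum--H\'enon map. For Lebesgue almost every $z\in\cB_F$ we have
\[
\lim_{t\to\infty}\frac1t\log\|DF^t(z)\|=0,
\]
and there is a line $E^s(z)\subset\mathbb R^2$ such that
\[
\lim_{t\to\infty}\frac1t\log|DF^t(z)u|=
\begin{cases}\log b_F&\text{if }u\in E^s(z)\setminus\{0\},\\ 0&\text{if }u\notin E^s(z).\end{cases}
\]
\end{thm}

We deduce this from a sharper statement. Let $g$ be the Feigenbaum function, normalized by
\[
g(0)=1,\qquad g(g(\sigma x))=-\sigma g(x),\qquad \sigma=-g(1)=0.3995\ldots
\]
Put $J:=[-\sigma,\sigma]$, and define $S:[-1,1]\to[-1,1]$ by
\[
S(y):=-y/\sigma\ \text{ if }y\in J,\qquad S(y):=g(y)\ \text{ if }y\notin J.
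\]
This is an expanding Markov map, and it has a unique absolutely continuous invariant probability measure $\mu$ (Section \ref{sec known}). We set
\[
\gamma:=\frac1{\mu(J)}\int_{[-1,1]\setminus J}\log_2|g'|\,d\mu>0,\qquad
\beta:=\log_2\frac1\sigma=1.3236\ldots
\]

\begin{thm}\label{thm power}
Let $F$ be a Feigenbaum--H\'enon map. For Lebesgue almost every $z\in\cB_F$ we have
\begin{equation}\tag{$*$}
\limsup_{t\to\infty}\frac{\log\|DF^t(z)\|}{\log t}=\gamma,\qquad
\liminf_{t\to\infty}\frac{\log\|DF^t(z)\|}{\log t}=\gamma-\beta.
\end{equation}
\end{thm}

The constants in $(*)$ are determined by $g$ alone. This contrasts with the geometry of $\cO_F$, which is not rigid and depends on $b_F$ \cite{CLM}.

We now compare these theorems with earlier work. The exponents of the measure $\nu_F$ are $0$ and $\log b_F$ \cite[Theorem 6.3]{CLM}. The probabilistic universality of Lyubich and Martens \cite{LM2} also refers to $\nu_F$, and Yang \cite{Ya} proved that the orbit of the tip is regular. These results describe orbits inside $\cO_F$, a set of zero area. For a point of $\cB_F$, unique ergodicity shows that the upper exponent is at most $0$. It gives no matching lower bound, since the derivative cocycle over $\cO_F$ is non-uniformly hyperbolic \cite{CLM}. Near the tip, the direction that has been expanded most can be turned into the direction that will be contracted most. The closest earlier result on orbits outside $\cO_F$ is Ou's theorem \cite{Ou} that $F$ has no wandering domains. It shows that $\cB_F$ has empty interior, but gives no information about almost every orbit.

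Power laws at the onset of chaos have long been studied in physics. For unimodal maps, Grassberger and Scheunert \cite{GS} described typical orbits as moving through the successive renormalization levels, and found that the mean logarithm of the derivative grows like a multiple of $\log t$. For the H\'enon map, Tirnakli \cite{Ti} observed numerically the one-dimensional exponent $\beta$ along the orbit of the tip. Theorem \ref{thm power} gives the law that holds for a random initial point.

The main difficulty is that renormalization reduces the dynamics to one dimension only up to an error, and this error dominates very close to the tip. Ou calls this the bad region, and shows that a wandering domain could enter it only finitely often. We prove a statement of this kind for almost every orbit (Proposition \ref{prop slow}). To do so, we bound the number of folds in a pull-back and apply the Borel--Cantelli lemma. In one dimension this technique was used by Levin, Przytycki and Shen \cite{LPS} and by Arima \cite{Ar}, and there the number of folds is bounded. In our setting the bound on the degree of a pull-back grows like the logarithm of the renormalization level, and we turn it into a measure bound by a capacity estimate. We do not treat other combinatorics or large Jacobians.

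The paper is organized as follows. Section \ref{sec technical} recalls the renormalization theory and proves two technical lemmas. Section \ref{sec slow} shows that typical orbits approach the tip slowly. Section \ref{sec known} collects the facts we need on Markov maps and matrix products. Theorem \ref{thm power} is proved in Section \ref{sec power}, and Theorem \ref{thm exponents} in Section \ref{sec exponents}.

\section{Technical lemmas for renormalizations of H\'enon-like maps}\label{sec technical}

We use the maximum norm on $\mathbb R^2$ and $\mathbb C^2$. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R$, and $D(\xi,r)$ for an open disc in $\mathbb C$. The letter $C$ denotes constants that may depend on $F$ but not on the renormalization level.

The function $g$ is even, analytic near $[-1,1]$ and concave on $[-1,1]$, and $g''(0)<0$ (\cite{CER,EL}; see also \cite[Section 3.2]{Ou}). By analyticity, $g'$ is strictly decreasing on $[-1,1]$. Concavity gives $g(\sigma)\ge1-\sigma-\sigma^2>\sigma$. The functional equation gives
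\[
g(g(\sigma))=\sigma^2,\qquad g'(1)=-1/\sigma,\qquad g'(g(\sigma))\,g'(\sigma)=1/\sigma.
\]
Since $g(\sigma)<1$, it follows that
\begin{equation}\label{eq g}
1<|g'(\sigma)|\le|g'(x)|\le1/\sigma\qquad(\sigma\le|x|\le1).
\end{equation}
For a small $a>0$ we put $I:=[-1-a,1+a]$, $Q:=I^2$ and $Q_0:=[-1,1]^2$. Define $h:I\to[\sigma,1+a]$ by $g(h(x))=-\sigma x$. Then
\[
h([-1,1])\subset[\sigma,1],\qquad |h'|\le\sigma,\qquad h(1)=1,\qquad h'(1)=\sigma^2.
\]

\begin{prop}[\cite{CLM}]\label{prop CLM}
Let $F$ be a Feigenbaum--H\'enon map and let $a$ be small. There are $\theta\in(0,1)$ and a complex neighborhood $\Omega$ of $I$ with the following properties. For all large $n$, the $n$-th renormalization
\[
F_n(x,y)=(f_n(x)-\eps_n(x,y),\,x)
\]
is holomorphic on $\Omega^2$ and real at real points, and there is a real affine map $\Lambda_n$ such that:
\begin{itemize}
\item[(R1)] $|f_n(x)-g(x)|+|\Lambda_n(x)+x/\sigma|\le C\theta^n$ on $\Omega$.
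\item[(R2)] $|\eps_n|\le C\theta^{2^n}$ on $\Omega^2$, and $|f_{n+1}-\Lambda_n\circ f_n^2\circ\Lambda_n^{-1}|\le C\theta^{2^n}$ on $\Omega$.
\item[(R3)] Let $Z_n(x,y):=(\Lambda_n(f_n(x)-\eps_n(x,y)),\Lambda_n(y))$, and let $\psi_n$ be the inverse branch of $Z_n$ that is close to $(h(x),-\sigma y)$. Then $F_n^2\circ\psi_n=\psi_n\circ F_{n+1}$ on $Q$.
\end{itemize}
For large $N$, the composition of the first $N$ coordinate changes maps $Q$ diffeomorphically onto a neighborhood of the tip and conjugates $F_N$ to $F^{2^N}$.
\end{prop}

This is contained in \cite[Theorems 3.5 and 4.1, Lemma 7.4]{CLM}, after the affine change of variable that takes their fixed point to $g$; see also \cite[Section 2]{LM1}. There the estimates are given near $[-\sigma,1]^2$. They extend to a neighborhood of $Q_0$ for the following reason. Near $Q_0$, the formula $F_{n+1}=Z_n\circ F_n^2\circ\psi_n$ evaluates $F_n$ only near $[-\sigma,1]^2$, and its first coordinate is $\Lambda_n f_n^2\Lambda_n^{-1}(x)+O(\sup|\eps_n|)$. So it suffices to let $f_n(x)$ be the first coordinate of $F_n(x,0)$ and to enlarge $\theta$.

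Property $(*)$ holds for $z$ if and only if it holds for $F(z)$. Preimages of null sets under $F$ are null, and every orbit in $\cB_F$ accumulates at the tip. Theorem \ref{thm power} therefore follows once we show that
\begin{equation}\label{eq goal}
\text{almost every point in some neighborhood of the tip satisfies }(*).
\end{equation}
This statement does not change if $F$ is replaced by $F_N$. Until the end of Section \ref{sec power} we thus assume that $F=F_0$, that (R1)--(R3) hold for all $n\ge0$, and that $F_n$ and $\psi_n$ map $Q$ diffeomorphically into $Q$. We put
\[
\Psi_n:=\psi_0\circ\dots\circ\psi_{n-1},\qquad\text{so that}\qquad F^{2^n}\circ\Psi_n=\Psi_n\circ F_n.
\]
The tip is the unique point of $\bigcap_n\Psi_n(Q)$. The upper bound in (a) below is \cite[Lemma 5.1]{CLM}.

\begin{lemma}\label{lem microscope}
For all $n\ge1$, $w\in Q$ and $u=(u_1,u_2)\in\mathbb R^2$ the following hold.
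\begin{itemize}
\item[(a)] $\|D(F^i\circ\Psi_n)(w)\|\le C\sigma^n$ for $0\le i\le2^n$, and $|D\Psi_n(w)u|\ge C^{-1}\sigma^n|u_2|$.
\item[(b)] $|D(F^i\circ\Psi_n)(w)u|\ge C^{-1}\sigma^{2n}|DF_n(w)u|$ for $1\le i\le2^n$.
\item[(c)] $\|D(F^{2^m}\circ\Psi_n)(w)\|\le C\sigma^{2n-2m}$ for $m=\lfloor\sqrt n\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi_k^0:=\psi_k$ and $\psi_k^1:=F_k\circ\psi_k$. Up to $O(\theta^k)$ in $C^1(Q)$, these maps are $(h(x),-\sigma y)$ and $(-\sigma x,h(x))$. The two limit maps are $\sigma$-Lipschitz and preserve $Q_0$, and the first fixes $(1,0)$. By (R3),
\begin{equation}\label{eq binary}
F_k^i\circ\psi_k\circ\dots\circ\psi_{n-1}=\psi_k^{e_k}\circ\dots\circ\psi_{n-1}^{e_{n-1}}
\qquad\text{if } i=\sum_{l=k}^{n-1}e_l2^{l-k},\ e_l\in\{0,1\}.
\end{equation}
For $i=2^{n-k}$ the left side equals $\psi_k\circ\dots\circ\psi_{n-1}\circ F_n$. Taking $k=0$ gives the first part of (a). The second part holds because the second coordinate of $\Psi_n$ is $\Lambda_0^{-1}\cdots\Lambda_{n-1}^{-1}(y)$.

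Put $\Delta_k:=\sigma^{n-k}+\theta^k$, so that $\sum_{k<n}\Delta_k\le C$. For $0\le i\le2^{n-k}$, the image of $Q$ under the left side of \eqref{eq binary} lies within $O(\Delta_k)$ of $Q_0$. For $i=0$ we have more precisely
\begin{equation}\label{eq near tip}
|\psi_k\circ\dots\circ\psi_{n-1}(w)-(1,0)|\le C\Delta_k.
\end{equation}

For (b), put $i_0:=i$, $i_{k+1}:=\lceil i_k/2\rceil$ and $z_k:=F_k^{i_k}\circ\psi_k\circ\dots\circ\psi_{n-1}(w)$. Then $z_0=F^i(\Psi_n(w))$ and $z_n=F_n(w)$. Moreover,
\[
z_{k+1}=Z_k(z_k)\ \text{ if $i_k$ is even},\qquad z_{k+1}=Z_k(F_k(z_k))\ \text{ if $i_k$ is odd}.
\]
In the odd case, the first coordinate of $z_k$ lies within $O(\Delta_k)$ of $J$. The limits of $Z_k$ and $Z_k\circ F_k$ are $(-g(x)/\sigma,-y/\sigma)$ and $(g(x/\sigma),-x/\sigma)$. Their derivatives have norm at most $\sigma^{-2}$ on $Q_0$ and on $J\times[-1,1]$, respectively. Hence the map taking $z_0$ to $z_n$ has derivative of norm at most $\prod_{k<n}(\sigma^{-2}+C\Delta_k)\le C\sigma^{-2n}$. This proves (b).

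For (c), write $F^{2^m}\circ\Psi_n=\Psi_m\circ F_m\circ\psi_m\circ\dots\circ\psi_{n-1}$. The matrix $D\psi_k$ is upper triangular, and its off-diagonal entry is $O(\theta^{2^k})$. By \eqref{eq near tip} and $h'(1)=\sigma^2$, its upper left entry at the relevant point is $\sigma^2+O(\Delta_k)$. So the first row of $D(\psi_m\circ\dots\circ\psi_{n-1})$ is $O(\sigma^{2n-2m}+\theta^{2^m})$, and its second row is bounded. The second column of $DF_m$ is $O(\theta^{2^m})$, and $\theta^{2^m}\le C\sigma^{2n}$. This gives (c).
\end{proof}

We think of $w\in Q$ as a point \emph{at level $n$}, representing $\Psi_n(w)$. Such a point can be moved in two ways. A \emph{step} replaces $w$ by $F_n(w)$ at level $n$; it represents $2^n$ iterates of $F$. A \emph{zoom} replaces $w$ by $Z_n(w)$ at level $n+1$. We use zooms only for points near the arc $\{(g(y),y):y\in J\}$. For these, $\psi_n(Z_n(w))=w$, so a zoom does not change the point represented.

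The \emph{defect} of a real or complex point $(x,y)$ at level $n$ is $d:=x-f_n(y)$. Put $\delta_n:=C_0\theta^{2^n}$, with $C_0$ chosen so that $|\eps_n|\le\delta_n/2$. By (R2) there is $A\ge1$ such that a move $(y,d)\mapsto(y',d')$ satisfies
\begin{equation}\label{eq moves}
\begin{aligned}
&\text{step:}&&y'=f_n(y)+d,&&|d'|\le\delta_n/2,\\
&\text{zoom:}&&y'=\Lambda_n(y),&&|d'|\le A(|d|+\delta_n).
\end{aligned}
\end{equation}
Here $d$ is small, and $y$ lies in the complex $r_*$-neighborhood of $[-1,1]$ for a step and of $J$ for a zoom. We take $r_*\in(0,1)$ so small that these moves are defined and keep real points in $Q$.

Fix $\lambda>1$ with $\lambda^3<|g'(\sigma)|$. After decreasing $r_*$, we have
\begin{equation}\label{eq expansion}
|g(y)-g(\tilde y)|\ge\lambda^3|y-\tilde y|
\end{equation}
whenever $y$ and $\tilde y$ both lie in the complex $r_*$-neighborhood of $[\sigma,1]$, or both in that of $[-1,-\sigma]$. The map $y\mapsto-y/\sigma$ satisfies the same inequality everywhere. We can also write $g(y)=G(y^2)$ with $G'\ne0$ on $[0,1]$. So, decreasing $r_*$ again, there is $c_0>0$ such that
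\begin{equation}\label{eq fold}
|g(y)-g(\tilde y)|\ge c_0|y^2-\tilde y^2|
\end{equation}
on the complex $r_*$-neighborhood of $[-1,1]$. Finally we fix a small $\rho>0$ and put
\[
R:=(2\rho/c_0)^{1/2},\qquad \kappa:=\tfrac\rho4\min\{\lambda^2-\lambda,\tfrac12\},\qquad Y:=[-1-\kappa,1+\kappa].
\]
We may assume that $\rho\le R\le r_*/4$. From now on, all sequences of moves start at a level that is large in terms of these constants.

A \emph{run} is a maximal block of consecutive zooms. A sequence of moves is \emph{admissible} if every run that starts at a level $k$ has length at most $k^2$. A step is \emph{forced} if it directly follows a run of the full length $k^2$. All other moves are \emph{unforced}. We number the moves by $j=0,1,\dots$, and let $n_j$ be the level before move $j$. We put $S_j:=g$ if move $j$ is a step, and $S_j(y):=-y/\sigma$ if it is a zoom.

Suppose that an admissible sequence is applied to a point with $|d|\le\delta_{n_0}$, and that the second coordinates $y_j$ stay in the neighborhoods above. By \eqref{eq moves}, during a run that starts at level $k$ the defect is at most $(2A)^{k^2}\delta_k\le\theta^{k+k^2}$. Hence the defect before move $j$ is at most $\theta^{n_j}$, and
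\begin{equation}\label{eq pseudo}
|y_{j+1}-S_j(y_j)|\le C\theta^{n_j}\le\kappa.
\end{equation}

The next lemma pulls back a disc along such a sequence. Consider an admissible sequence of $L$ moves, $q$ of which are forced. Let $\xi_0,\dots,\xi_L\in Y$ satisfy $|\xi_{j+1}-S_j(\xi_j)|\le\kappa$, with $|\xi_j|\le\sigma$ at zooms and $|\xi_j|\ge\sigma$ at unforced steps. Let $r\in\{\rho/2,\rho\}$. We define radii backwards, starting from $r_L:=r$.
\begin{itemize}
\item If move $j$ is unforced, we put $r_j:=\max\{r,r_{j+1}/\lambda\}$.
\item If move $j$ is forced, we choose $r_j\in\{R,3R\}$ with $\bigl|r_j-2|\xi_j|\bigr|\ge R$.
\end{itemize}
Then $r\le r_j\le3R$. Two forced steps are separated by at least $n_0^2$ zooms, so $r_{j+1}=r$ whenever move $j$ is forced. Put $D_j:=D(\xi_j,r_j)$.

\begin{lemma}\label{lem pullback}
Let $w_0(s)=(f_{n_0}(s)+d(s),s)$, where $d$ is holomorphic near $\overline{D_0}$ and $|d|\le\delta_{n_0}$ on $\overline{D_0}$. Let $w_j(s)$ be its image under the first $j$ moves, with second coordinate $y_j(s)$. Put
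\[
U_0:=D_0,\qquad U_{j+1}:=\{s\in U_j:y_{j+1}(s)\in D_{j+1}\}.
\]
\begin{itemize}
\item[(a)] We have $\overline{U_{j+1}}\subset U_j$, and $y_j:U_j\to D_j$ is proper, of degree between $1$ and $2^q$.
\item[(b)] If move $j$ is unforced, then $y_j(U_{j+1})\subset D(\xi_j,r_j/\lambda)$.
\item[(c)] If $q=0$, then $r_j=r$, the map $y_j:U_j\to D_j$ is conformal, and $\diam U_j\le2r\lambda^{-2j}$. Moreover, for $s\in U_{j+1}$,
\[
\frac{y_{j+1}'(s)}{y_j'(s)}=S_j'(y_j(s))+O(\theta^{n_j}),\qquad |y_j'(s)|\le|w_j'(s)|\le C|y_j'(s)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $w_j$ is holomorphic near $\overline{U_j}$ and that $y_j:U_j\to D_j$ is proper. Then $w_{j+1}$ is holomorphic near $\overline{U_j}$. Put $H(s):=S_j(y_j(s))-S_j(\xi_j)$. By \eqref{eq pseudo},
\begin{equation}\label{eq H}
|y_{j+1}(s)-\xi_{j+1}-H(s)|\le2\kappa\qquad\text{on }\overline{U_j}.
\end{equation}
On $\partial U_j$ we have $|y_j(s)-\xi_j|=r_j$. If move $j$ is unforced, then \eqref{eq expansion} gives
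\[
|H|\ge\lambda^3r_j>\lambda^2r_j\ge r_{j+1}+2\kappa\qquad\text{on }\partial U_j.
\]
If it is forced, then $|y_j(s)+\xi_j|\ge R$ on $\partial U_j$ by the choice of $r_j$. So \eqref{eq fold} gives
\[
|H|\ge c_0R^2=2\rho>r_{j+1}+2\kappa\qquad\text{on }\partial U_j.
\]
In both cases $\overline{U_{j+1}}\subset U_j$. By Rouch\'e's theorem, $y_{j+1}$ takes each value in $D_{j+1}$ as many times as $H$ vanishes in $U_j$. The equation $S_j(y)=S_j(\xi_j)$ has one solution in $D_j$ for an unforced move, and one or two for a forced step, counted with multiplicity. This proves (a) by induction.

If move $j$ is unforced and $s\in U_{j+1}$, then \eqref{eq expansion} and \eqref{eq H} give $\lambda^3|y_j(s)-\xi_j|<r_{j+1}+2\kappa\le\lambda^2r_j$. This is (b).

Let $q=0$. On $D_j$, the function $y_{j+1}\circ y_j^{-1}-S_j$ and the defect of $w_j\circ y_j^{-1}$ are both $O(\theta^{n_j})$. Cauchy's estimate on $D(\xi_j,r/\lambda)$ gives the two formulas in (c). In particular $|y_j'|\ge\lambda^{2j}$ on $U_j$, which bounds $\diam U_j$.
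\end{proof}

\section{Slow approach to the tip}\label{sec slow}

For large $n$ we put $\Sigma_n:=F_n(Y\times I)$. A point of $\Sigma_n$, regarded as a point at level $n$, has $y\in Y$ and $|d|\le\delta_n/2$. Its \emph{itinerary} is the infinite admissible sequence of moves given by the following rule:
\begin{quote}
make a zoom if $|y|\le\sigma$ and the sequence remains admissible; otherwise make a step.
\end{quote}
By \eqref{eq pseudo}, the second coordinate stays in $Y$. After a step at level $m$ the point lies in $\Sigma_m$, and the remaining moves form the itinerary of that point. A forced step occurs when the orbit is so close to the tip that it passes from a level $k$ to the level $k+k^2$ with no iterate of $F$ in between.

\begin{prop}\label{prop slow}
Let $n_0$ be large and let $v\in I$. For almost every $s\in Y$, the itinerary of $F_{n_0}(s,v)$ contains infinitely many zooms and only finitely many forced steps.
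\end{prop}

\begin{proof}
Write $y_j(s)$ for the second coordinate after $j$ moves. The \emph{word} of length $L$ of $s$ lists the first $L$ moves and records, at each step, whether $y_j(s)\ge0$. The \emph{height} of the word is the level $n_L$.

\begin{claim}\label{claim measure}
The set of $s\in Y$ with a given word of length $L\ge1$ and height at most $n$ has measure at most $C\lambda^{-L/(4\log_2n)}$.
\end{claim}

\emph{Proof of Claim \ref{claim measure}.}
Suppose that the word has $q\ge1$ forced steps, at levels $m_1<\dots<m_q$. Then $m_1\ge2$ and $m_{i+1}\ge m_i^2$, so $n\ge2^{2^{q-1}}$. Thus for every $q\ge0$,
\begin{equation}\label{eq degree}
2^q\le2\log_2n.
\end{equation}

Split the set into at most $4/\rho$ Borel parts, on each of which $y_L$ varies by less than $\rho$. Let $E$ be a part with $|E|>0$, and let $s_0\in E$. Apply Lemma \ref{lem pullback} to the curve $s\mapsto F_{n_0}(s,v)$, with $\xi_j=y_j(s_0)$ and $r=\rho$.

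We first show that $E\subset U_L$. For $s\in E$ we check by backward induction that $|y_j(s)-\xi_j|<r_j$. This holds for $j=L$. At a step, $y_j(s)$ and $\xi_j$ have the same sign. If move $j$ is unforced, then \eqref{eq expansion} and \eqref{eq pseudo} give
\[
\lambda^3|y_j(s)-\xi_j|<r_{j+1}+2\kappa\le\lambda^2r_j.
\]
If it is forced, then \eqref{eq fold} gives
\[
c_0|y_j(s)-\xi_j|^2\le c_0|y_j(s)^2-\xi_j^2|<\rho+2\kappa<c_0R^2.
\]
This completes the induction, and so $s\in U_L$.

For each unforced move $j$, define
\[
\chi_j(s):=\min\Bigl\{1,\ \frac1{\log\lambda}\log\frac{r_j}{|y_j(s)-\xi_j|}\Bigr\}\quad(s\in U_j),
\]
and extend $\chi_j$ by zero. This is a Lipschitz function on $\mathbb C$, and it equals $1$ on $U_{j+1}$ by Lemma \ref{lem pullback}(b). Its gradient therefore vanishes almost everywhere outside $U_j\setminus U_{j+1}$, and these sets are pairwise disjoint. By the conformal invariance of the Dirichlet integral and Lemma \ref{lem pullback}(a),
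\[
\int_{\mathbb C}|\nabla\chi_j|^2\le\frac{2\pi\,2^q}{\log\lambda}.
\]
Every forced step follows a zoom, so at least $L/2$ moves are unforced. Let $\chi$ be the average of the functions $\chi_j$. Then $\chi=1$ on $E$, $\chi=0$ outside $D_0$, and by \eqref{eq degree}
\begin{equation}\label{eq energy}
\int_{\mathbb C}|\nabla\chi|^2\le\frac{8\pi\log_2n}{L\log\lambda}.
\end{equation}

Let $\nu$ be the normalized Lebesgue measure on $E$, and let $V$ be its Green potential in $D_0$. As $r_0<1$, the Green function of $D_0$ is at most $\log(2/|s-s'|)$. Hence
\[
V\le\frac2{|E|}\int_0^{|E|/2}\log\frac2x\,dx=\log\frac{4e}{|E|},\qquad
\int_{D_0}|\nabla V|^2=2\pi\int V\,d\nu\le2\pi\log\frac{4e}{|E|}.
\]
Since $1=\int\chi\,d\nu=\frac1{2\pi}\int_{D_0}\nabla\chi\cdot\nabla V$, the Cauchy--Schwarz inequality and \eqref{eq energy} give
\[
\log\frac{4e}{|E|}\ge\frac{L\log\lambda}{4\log_2n}.
\]
Summing over the parts proves the claim. \qed

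\begin{claim}\label{claim count}
At most $(128L)^n$ words of length $L\ge1$ and height at most $n$ occur.
\end{claim}

\emph{Proof of Claim \ref{claim count}.}
There are at most $n$ zooms, so their positions can be chosen in at most $(L+1)^n$ ways. They leave at most $n+1$ blocks of consecutive steps.

In a block, only the first step can be forced, so the later steps have $|y|>\sigma$. After the second step we have $y\in[-\sigma-O(\kappa),g(\sigma)+\kappa]$. If there is a third step, it therefore starts with $\sigma<|y|\le g(\sigma)+\kappa$ and ends with $y\in[\sigma^2-O(\kappa),g(\sigma)+\kappa]$. The same then holds for all later steps of the block. Thus only the first three signs in a block can be negative, and there are at most $(L+1)^n8^{n+1}\le(128L)^n$ words. \qed

We can now finish the proof. For $k\ge n_0$ put $L_k:=\lceil k^{3/2}\rceil$. Let $A_k$ be the set of $s\in Y$ whose word of length $L_k$ has height at most $k$. By the two claims,
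\[
|A_k|\le C(128L_k)^k\lambda^{-L_k/(4\log_2k)}.
\]
Let $B_k$ be the set of $s\in Y\setminus A_k$ whose itinerary has a run of length $k^2$ starting at level $k$. Such a run starts after fewer than $L_k$ moves. The word that ends with this run has length at least $k^2$ and height at most $2k^2$. It is determined by its part before the run, which has height $k$. Hence
\[
|B_k|\le CL_k(128L_k)^k\lambda^{-k^2/(4\log_2(2k^2))}.
\]
Both bounds are summable in $k$, since the counting factors are $e^{O(k\log k)}$. By the Borel--Cantelli lemma, almost every $s$ lies in only finitely many of the sets $A_k$ and $B_k$. For such $s$ the level tends to infinity, and only finitely many steps are forced.
\end{proof}

\section{Known results on Markov maps and matrix products}\label{sec known}

The points $-\sigma<\sigma^2<\sigma<g(\sigma)$ divide $[-1,1]$ into five intervals $I_1,\dots,I_5$, numbered from left to right. Up to endpoints,
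\begin{gather*}
S(I_1)=I_2\cup I_3\cup I_4,\qquad S(I_2)=I_2\cup I_3\cup I_4\cup I_5,\\
S(I_3)=I_1,\qquad S(I_4)=I_3\cup I_4,\qquad S(I_5)=I_2.
\end{gather*}
The transition graph is irreducible and aperiodic. The branches are analytic on the closed intervals, and $\lambda^3\le|S'|\le1/\sigma$ by \eqref{eq g}. The folklore theorem for expanding Markov maps \cite[Chapter 6]{BG} therefore applies. It says that $S$ has a unique absolutely continuous invariant probability measure $\mu$, that $\mu$ is ergodic, and that its density is bounded away from $0$ and $\infty$. The iterates of $S$ have uniformly bounded distortion on their intervals of smoothness.

For $p\in[-1,1]$ we write $p_j:=S^j(p)$ and $m_j(p):=\#\{0\le i<j:p_i\in J\}$.

\begin{lemma}\label{lem P}
There are $\eta\in(0,\sigma\rho/8)$ and a Borel set $P\subset[-1,1]$ with $|[-1,1]\setminus P|\le\rho/16$ such that every $p\in P$ satisfies
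\begin{equation}\label{eq Birkhoff}
\lim_{j\to\infty}\frac{\log_2|(S^j)'(p)|}{m_j(p)}=\gamma+\beta
\end{equation}
and, for all $j\ge0$,
\begin{equation}\label{eq P}
m_j(p)\ge\eta j-\eta^{-1},\qquad \dist(p_j,\{-\sigma,0,\sigma\})\ge\eta(j+1)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int\log_2|S'|\,d\mu=(\gamma+\beta)\mu(J)$. Birkhoff's theorem gives $m_j(p)/j\to\mu(J)$ and \eqref{eq Birkhoff} almost everywhere. Since the density of $\mu$ is bounded, the Borel--Cantelli lemma shows that almost every $p$ satisfies \eqref{eq P} for some $\eta=\eta(p)>0$. It remains to take $\eta$ small.
\end{proof}

We also need the deterministic form of Oseledets' theorem.

\begin{thm}[{\cite[Proposition 1.3]{Ru}}]\label{thm Ruelle}
Let $(M_t)_{t\ge1}$ be a bounded sequence of real $2\times2$ matrices, and put $M^{(t)}:=M_t\cdots M_1$. Suppose that
\[
\frac1t\log\|M^{(t)}\|\to\ell_1,\qquad\frac1t\log|\det M^{(t)}|\to\ell_1+\ell_2,\qquad \ell_2<\ell_1.
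\]
Then there is a line $E^s$ such that $\frac1t\log|M^{(t)}u|$ tends to $\ell_2$ for $u\in E^s\setminus\{0\}$ and to $\ell_1$ for $u\notin E^s$.
\end{thm}

\section{Proof of Theorem \ref{thm power}}\label{sec power}

We say that a point $w$ at level $n$ satisfies $(*)$ if $\Psi_n(w)$ does. This is a Borel condition, and it is unchanged by moves. A \emph{standard curve} at level $n$ with center $\xi\in Y$ is a map
\[
w_0(s)=(f_n(s)+d(s),s),\qquad s\in D(\xi,\rho),
\]
where $d$ is holomorphic, real on the real line, and $|d|\le\delta_n/2$. We first show that $(*)$ holds on a definite part of every such curve.

\begin{prop}\label{prop curve}
There is $c_1>0$ such that for all large $n$ and every standard curve $w_0$ at level $n$ with center $\xi$,
\[
|\{s\in(\xi-\rho/2,\xi+\rho/2):w_0(s)\text{ satisfies }(*)\}|\ge c_1.
\]
\end{prop}

\begin{proof}
Put $P':=P\cap(\xi-\rho/4,\xi+\rho/4)$. Since $\kappa\le\rho/8$, we have $|P'|\ge\rho/16$. We attach to each $p\in P'$ a point of the curve that follows the $S$-orbit of $p$.

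Starting at level $n$, let move $j$ be a zoom if $p_j\in J$ and a step otherwise. Then $n_j=n+m_j(p)$, and \eqref{eq P} gives
\begin{equation}\label{eq levels}
j\le Cn_j,\qquad \theta^{n_j}\le C\theta^{n+\eta j}.
\end{equation}
If a run of length $\ell$ starts with move $j$, then $\sigma^{-\ell}|p_j|\le1$. By \eqref{eq P} and \eqref{eq levels},
\begin{equation}\label{eq short runs}
\ell\le C\log n_j.
\end{equation}
So for large $n$ the sequence is admissible and has no forced step.

Apply Lemma \ref{lem pullback} with $\xi_j=p_j$ and $r=\rho/2$. The nested sets $U_j$ intersect in a single point $\varphi(p)$, which is real by symmetry. The numbers $a_j:=|y_j(\varphi(p))-p_j|$ are bounded. By \eqref{eq expansion} and \eqref{eq pseudo} they satisfy $\lambda^3a_j\le a_{j+1}+C\theta^{n_j}$. Hence
\begin{equation}\label{eq shadow}
|y_j(\varphi(p))-p_j|\le C\theta^{n_j}.
\end{equation}
By \eqref{eq levels}, the sum $\sum_j\theta^{n_j}$ is bounded. So Lemma \ref{lem pullback}(c) gives
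\begin{equation}\label{eq derivative}
|w_j'(\varphi(p))|\asymp|y_j'(\varphi(p))|\asymp|(S^j)'(p)|,
\end{equation}
with constants independent of $j$, $p$, $n$ and the curve.

\begin{claim}\label{claim star}
For every $p\in P'$, the point $w_0(\varphi(p))$ satisfies $(*)$.
\end{claim}

\emph{Proof of Claim \ref{claim star}.}
We evaluate $w_j$, $w_j'$ and $y_j'$ at $\varphi(p)$. By \eqref{eq Birkhoff} and \eqref{eq derivative}, both $|w_j'|$ and $|y_j'|$ are $2^{(\gamma+\beta)n_j+o(n_j)}$ as $j\to\infty$. Put $z:=\Psi_n(w_0)$ and $u:=D\Psi_n(w_0)w_0'$. Let $t_j$ be the sum of $2^{n_i}$ over the steps $i<j$. Then
\[
DF^{t_j+i}(z)u=D(F^i\circ\Psi_{n_j})(w_j)\,w_j'\qquad(i\ge0).
\]

Let move $j$ be a step, and let $t_j\le t\le t_{j+1}=t_j+2^{n_j}$. These intervals cover all times. We have $t\le(j+1)2^{n_j}$. If $k$ is the level of the preceding step, then $t\ge2^k$, and $n_j-k\le C\log k$ by \eqref{eq short runs}. With \eqref{eq levels}, this shows that $n_j=(1+o(1))\log_2t$. As $\sigma=2^{-\beta}$, Lemma \ref{lem microscope} gives
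\begin{align*}
|DF^t(z)u|&\le C\sigma^{n_j}|w_j'|=t^{\gamma+o(1)}&&\text{for }t_j\le t\le t_{j+1},\\
|DF^t(z)u|&\ge C^{-1}\sigma^{n_j}|y_j'|=t^{\gamma+o(1)}&&\text{for }t=t_j,\\
|DF^t(z)u|&\ge C^{-1}\sigma^{2n_j}|w_{j+1}'|=t^{\gamma-\beta+o(1)}&&\text{for }t_j<t\le t_{j+1},\\
|DF^t(z)u|&\le C\sigma^{2n_j-2\sqrt{n_j}}|w_j'|=t^{\gamma-\beta+o(1)}&&\text{for }t=t_j+2^{\lfloor\sqrt{n_j}\rfloor}.
\end{align*}

To pass to the norm, replace $d(s)$ by $d(s)+\frac12\delta_n(s-\varphi(p))$. The new curve also satisfies the hypothesis of Lemma \ref{lem pullback} on $D(p,\rho/2)$. It passes through the same point at $s=\varphi(p)$, so this parameter lies in all of its sets $U_j$. Hence its tangent gives a vector $\tilde u$, linearly independent of $u$, that satisfies the same four estimates at the same times. Since $\|DF^t(z)\|$ is comparable to $\max\{|DF^t(z)u|,|DF^t(z)\tilde u|\}$ uniformly in $t$, the claim follows. \qed

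\begin{claim}\label{claim Lipschitz}
There is $c_2>0$, independent of $n$ and the curve, such that $|\varphi(p)-\varphi(\tilde p)|\ge c_2|p-\tilde p|$ for all $p,\tilde p\in P'$.
\end{claim}

\emph{Proof of Claim \ref{claim Lipschitz}.}
Let $p\ne\tilde p$, and let $j$ be the first index with
\[
|p_j-\tilde p_j|\ge\eta(j+1)^{-2}.
\]
By \eqref{eq P}, before this index the two orbits lie in the same branch of $S$. Since $S$ expands, $j$ is finite. The first $j$ moves of $p$ and $\tilde p$ agree, so the functions $y_i$ with $i\le j$ are given by the same formulas for both points. For large $n$, \eqref{eq levels} and \eqref{eq shadow} give
\begin{equation}\label{eq separate}
|y_j(\varphi(p))-y_j(\varphi(\tilde p))|\ge\tfrac12|p_j-\tilde p_j|.
\end{equation}
This proves the claim if $j=0$.

If $j\ge1$, then $|p_i-\tilde p_i|\le\eta/\sigma\le\rho/8$ for all $i\le j$. So $y_i(\varphi(p))$ and $y_i(\varphi(\tilde p))$ lie in $D(p_i,\rho/4)$ for all $i\le j$. In particular, $\varphi(\tilde p)$ belongs to the set $U_j$ of $p$. Apply the Koebe distortion theorem to $y_j^{-1}$ on $D(p_j,\rho/2)$. With \eqref{eq separate}, \eqref{eq derivative} and the bounded distortion of $S^j$, we get
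\[
|\varphi(p)-\varphi(\tilde p)|\ge C^{-1}\frac{|p_j-\tilde p_j|}{|(S^j)'(p)|}\ge c_2|p-\tilde p|.\qed
\]

By \eqref{eq shadow}, the set $\varphi(P')$ lies in $(\xi-\rho/2,\xi+\rho/2)$. By Claim \ref{claim Lipschitz}, its outer measure is at least $c_2\rho/16$. Together with Claim \ref{claim star}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm power}]
Fix a large $n_0$. For $n\ge n_0$, let $\cG_n$ be the set of points of $\Sigma_n$ whose itinerary has infinitely many zooms and no forced step. We first show that almost every point of $\cG_n$ satisfies $(*)$.

Suppose not. By Fubini's theorem there is $v\in I$ such that the set
\[
X:=\{s\in Y:F_n(s,v)\text{ lies in }\cG_n\text{ and does not satisfy }(*)\}
\]
has positive measure. Let $s_0\in X$ be a density point. Apply Lemma \ref{lem pullback} to the curve $s\mapsto F_n(s,v)$, along the itinerary of $F_n(s_0,v)$, with $\xi_j=y_j(s_0)$ and $r=\rho$. Put
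\[
K_j:=(\xi_j-\rho/2,\xi_j+\rho/2),\qquad V_j:=(y_j|_{U_j})^{-1}(K_j).
\]
By Lemma \ref{lem pullback}(c), the real intervals $V_j$ contain $s_0$ and shrink to it. By the Koebe distortion theorem, $y_j$ has uniformly bounded distortion on $V_j$. Hence
\begin{equation}\label{eq density}
|K_j\setminus y_j(X\cap V_j)|\to0.
\end{equation}
Every run is finite, so move $j-1$ is a step for infinitely many $j$. For these $j$, \eqref{eq moves} shows that $w_j\circ y_j^{-1}$ is a standard curve at level $n_j$ with center $\xi_j$, and $n_j\to\infty$. No point of this curve with parameter in $y_j(X\cap V_j)$ satisfies $(*)$. Thus \eqref{eq density} contradicts Proposition \ref{prop curve}.

Now put $W:=\Psi_{n_0}(Y\times I)$. By \eqref{eq near tip}, the tip is represented at level $n_0$ by a point within $O(\theta^{n_0})$ of $(1,0)$. So $W$ is a neighborhood of the tip. By Proposition \ref{prop slow} and Fubini's theorem, almost every $z\in W$ has an iterate in $\bigcup_{n\ge n_0}\Psi_n(\cG_n)$. Indeed, we may take $F^{2^{n_0}}(z)$ if its itinerary has no forced step, and the point just after the last forced step otherwise. The points of this union that do not satisfy $(*)$ form a null set, and so do all their preimages. This proves \eqref{eq goal}, and hence the theorem.
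\end{proof}

\section{Proof of Theorem \ref{thm exponents}}\label{sec exponents}

Let $F$ be any Feigenbaum--H\'enon map, and let $z\in\cB_F$ satisfy $(*)$. By Theorem \ref{thm power}, this holds for almost every point of $\cB_F$. Then $\log\|DF^t(z)\|=O(\log t)$, and so
\[
\lim_{t\to\infty}\frac1t\log\|DF^t(z)\|=0.
\]
Every limit of the empirical measures of $z$ is an invariant probability measure on $\omega(z)=\cO_F$, and hence equals $\nu_F$. Since $\log|\det DF|$ is continuous,
\[
\lim_{t\to\infty}\frac1t\log|\det DF^t(z)|=\log b_F<0.
\]
Theorem \ref{thm Ruelle}, applied with $M_t=DF(F^{t-1}(z))$, $\ell_1=0$ and $\ell_2=\log b_F$, gives the line $E^s(z)$. \qed

\begin{thebibliography}{99}

\bibitem{Ar} Y. Arima, \emph{Existence of the Lyapunov exponent for $S$-unimodal maps}, arXiv:2607.04187.

\bibitem{BV} M. Benedicks and M. Viana, \emph{Solution of the basin problem for H\'enon-like attractors}, Invent. Math. 143 (2001).

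\bibitem{BG} A. Boyarsky and P. G\'ora, \emph{Laws of Chaos}, Birkh\"auser, 1997.

\bibitem{Bu} D. Burguet, \emph{SRB measures for $C^\infty$ surface diffeomorphisms}, Invent. Math. 235 (2024).

\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{On the existence of SRB measures for $C^\infty$ surface diffeomorphisms}, Int. Math. Res. Not. (2023).

\bibitem{CER} M. Campanino, H. Epstein and D. Ruelle, \emph{On Feigenbaum's functional equation $g\circ g(\lambda x)+\lambda g(x)=0$}, Topology 21 (1982).

\bibitem{CLM} A. de Carvalho, M. Lyubich and M. Martens, \emph{Renormalization in the H\'enon family, I: universality but non-rigidity}, J. Stat. Phys. 121 (2005); arXiv:math/0508477.

\bibitem{EL} H. Epstein and J. Lascoux, \emph{Analyticity properties of the Feigenbaum function}, Comm. Math. Phys. 81 (1981).

\bibitem{GST} J.-M. Gambaudo, S. van Strien and C. Tresser, \emph{H\'enon-like maps with strange attractors: there exist $C^\infty$ Kupka--Smale diffeomorphisms on $S^2$ with neither sinks nor sources}, Nonlinearity 2 (1989).

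\bibitem{GS} P. Grassberger and M. Scheunert, \emph{Some more universal scaling laws for critical mappings}, J. Stat. Phys. 26 (1981).

\bibitem{Ke} G. Keller, \emph{Exponents, attractors and Hopf decompositions for interval maps}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem{KLNS1} S. Kiriki, X. Li, Y. Nakano and T. Soma, \emph{Abundance of observable Lyapunov irregular sets}, Comm. Math. Phys. 391 (2022).

\bibitem{KLNS2} S. Kiriki, X. Li, Y. Nakano and T. Soma, \emph{Non-existence of Lyapunov exponents in the Newhouse domain}, arXiv:2604.10913.

\bibitem{LPS} G. Levin, F. Przytycki and W. Shen, \emph{The Lyapunov exponent of holomorphic maps}, Invent. Math. 205 (2016).

\bibitem{LM1} M. Lyubich and M. Martens, \emph{Renormalization in the H\'enon family, II: the heteroclinic web}, Invent. Math. 186 (2011); arXiv:0804.0780.

\bibitem{LM2} M. Lyubich and M. Martens, \emph{Probabilistic universality in two-dimensional dynamics}, arXiv:1106.5067.

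\bibitem{OY} W. Ott and J. A. Yorke, \emph{When Lyapunov exponents fail to exist}, Phys. Rev. E 78 (2008), 056203.

\bibitem{Ou} D.-S. Ou, \emph{Nonexistence of wandering domains for infinitely renormalizable H\'enon maps}, arXiv:1705.05036.

\bibitem{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979).

\bibitem{Ti} U. Tirnakli, \emph{Two-dimensional maps at the edge of chaos: numerical results for the Henon map}, arXiv:cond-mat/0204572.

\bibitem{Ya} J. Yang, \emph{On regular H\'enon-like renormalization}, arXiv:2411.08317.

\end{thebibliography}

\end{document}
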